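\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[left=3cm,top=2.75cm,right=3cm]{geometry}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cJ}{{\mathcal J}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Segre-Veronese varieties with a linear factor]{Secant varieties of Segre-Veronese varieties\\ with a linear factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the dimensions of all secant varieties of the Segre-Veronese varieties that have at least three factors, one of degree one and the others of degree at least three. The only defective cases are the unbalanced ones. The main tool is a theorem on the Segre product $\P^m\times Y$ with $m\geq\dim Y-1$, in which $Y$ need not be homogeneous or smooth. It extends to higher dimension the theorem of Chiantini and Ciliberto on Grassmann secant varieties of curves.
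\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

One often needs to decompose several tensors at once, that is, to write $m+1$ given tensors as linear combinations of the same $s$ decomposable ones. If the decomposable tensors form a variety $Y\subset\P^{N-1}$, this is a question about the Segre product $X=\P^m\times Y\subset \P^{(m+1)N-1}$.

The {\it secant variety} $\sigma_s(X)$ is the closure of the union of the linear spans of $s$ points of $X$. If $n=\dim Y$, its {\it expected dimension} is
\[
\min\{s(m+n+1),\ (m+1)N\}-1.
\]
When the actual dimension is smaller, $\sigma_s(X)$ and $X$ are called {\it defective}. We use the same terminology for any projective variety, and we work over $\C$.

For partially symmetric tensors, $Y$ is the {\it Segre-Veronese variety} $X_{\mathbf n,\mathbf a}$, the image of $\P^{n_1}\times\cdots\times\P^{n_k}$ under $\cO(a_1,\dots,a_k)$. The defective cases with $k=1$ were classified by Alexander and Hirschowitz \cite{AH}. Abo and Brambilla \cite[Theorem 1.2]{AB} proved that $\P^n\times\P^1$, embedded in bidegree $(a,b)$ with $a\ge1$ and $b\geq3$, is defective only if $a=2$ and $b$ is even. Laface and Postinghel \cite{LP} settled products of lines. There are no defective cases when $k\geq2$ and all degrees are at least three. This is due to Galuppi and Oneto \cite{GO} for $k=2$, and to Abo, Brambilla, Galuppi and Oneto \cite{ABGO} and Ballico \cite{Bal} in general. Ballico also allows some factors of degree two.

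Less is known when one degree equals one. For two factors see \cite{BCC,DK}. For $X=\P^m\times X_{\mathbf n,\mathbf a}$ with $k\geq 2$ and all $a_i\geq3$, the closest earlier result is \cite[Theorem 1.2]{ABGO}, which sharpens the general bound of \cite{TBC}. It says that $\sigma_s(X)$ has the expected dimension if
\[
s\leq (m+1)\left\lfloor\frac{N}{m+n+1}\right\rfloor
\qquad\text{or}\qquad
s\geq (m+1)\left\lceil\frac{N}{m+n+1}\right\rceil .
\]
Unless $m+n+1$ divides $N$, this leaves $m$ values of $s$ undecided, just where $\sigma_s(X)$ should begin to fill the ambient space. Our main goal is to settle all of them.

\begin{theorem}
\label{th:main}
Let $k\geq2$, let $m,n_1,\dots,n_k\geq1$ and let $a_1,\dots,a_k\geq3$. Put $n=\sum n_i$ and $N=\prod\binom{n_i+a_i}{a_i}$. Let $X$ be $\P^m\times\P^{n_1}\times\cdots\times\P^{n_k}$ embedded by $\cO(1,a_1,\dots,a_k)$. Then $\sigma_s(X)$ is defective if and only if
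\begin{equation}
\label{eq:unbalanced}
N-n<s<\min\{m+1,N\}.
\end{equation}
In this range $\dim\sigma_s(X)=s(m+1+N-s)-1$.
\end{theorem}

The exceptions \eqref{eq:unbalanced} are the {\it unbalanced} cases found by Catalisano, Geramita and Gimigliano \cite{CGG}. Together with the results quoted above, Theorem~\ref{th:main} extends the classification of \cite[Theorem 1.2]{AB}, for every $a\neq2$, from the factor $\P^1$ to any product of two or more projective spaces embedded in degrees at least three.

For $m\geq n-1$ we deduce Theorem~\ref{th:main} from an argument that uses neither a group action nor a product structure on $Y$.

\begin{theorem}
\label{th:general}
Let $Y\subset\P^{N-1}$ be an irreducible non-degenerate variety of dimension $n\geq3$. Suppose that
\begin{itemize}
\item[(i)] the linear forms generate the $3$-jets at a general point of $Y$;
\item[(ii)] $\lceil N/2n\rceil+\max\{2n-3,6\}$ general tangent spaces to $Y$ are linearly independent.
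\end{itemize}
Then, for every $m\geq n-1$, the variety $\sigma_s(\P^m\times Y)$ is defective if and only if \eqref{eq:unbalanced} holds.
\end{theorem}

Condition (ii) holds if $Y$ is not defective and $N\geq\max\{4n(n+1),94\}$. The defectivity of $\P^m\times Y$ corresponds to the Grassmann defectivity of $Y$ (see \cite{DF,BBCC}). Thus Theorem~\ref{th:general} is a higher dimensional form of the theorem of Chiantini and Ciliberto \cite{CC} that curves are never Grassmann defective.

Section~\ref{sec:induction} collects the tools that we need. In Section~\ref{sec:large} we prove Theorem~\ref{th:general}. We show that a defect produces a subvariety of $Y$ through $s$ general points which has more deformations than its linear span allows. The first dimension count follows the approach of Schofield \cite{Sch} and Crawley-Boevey \cite{CB} to general representations of quivers. The bound on deformations is modeled on Ruzsa's inequality for sums of sets \cite{Ru} and, for curves, on Castelnuovo's use of hyperplane sections. In Section~\ref{sec:classification} we complete the proof of Theorem~\ref{th:main} by the differential Horace method, for which Section~\ref{sec:large} supplies the initial cases. No computer calculation is used. Section~\ref{sec:open} discusses the cases that we do not reach.

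\section{Inductive techniques}
\label{sec:induction}

Let $Y\subset\P^{N-1}$ be irreducible and non-degenerate of dimension $n$, and let $V$ be the space of linear forms. Put $X=\P^m\times Y$ and $c=m+1$. A linear form on $X$ is a linear map $f:\C^c\to V$. It is singular at the points $([x_i],y_i)$, $1\le i\le s$, if and only if
\begin{equation}
\label{eq:double}
\text{every element of $f(\C^c)$ vanishes at $y_i$ and $f(x_i)$ is singular at $y_i$, for all $i$.}
\end{equation}
For general points, let $\eta$ be the dimension of the space of these $f$, and let
\[
\delta=\eta-cN+s(n+c)
\]
be the number of relations among the conditions. By Terracini's lemma, $\eta$ is the codimension of $\sigma_s(X)$. Hence $\sigma_s(X)$ is defective if and only if $\eta>0$ and $\delta>0$. As $s$ grows, $\eta$ does not increase and $\delta$ does not decrease. We call $s$ {\it subabundant} if $s(n+c)\leq cN$.

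We will often use the fact that general simple points of an irreducible subvariety impose independent conditions on a linear system, until all remaining members vanish on that subvariety. We also use the following known results.

\begin{theorem}
\label{th:known}
The following Segre-Veronese varieties are not defective:
\begin{itemize}
\item[(i)] $X_{\mathbf n,\mathbf a}$ with $k\geq2$ and all $a_i\geq3$ \cite{GO,ABGO,Bal};
\item[(ii)] $\P^n\times\P^1$ in bidegree $(a,b)$ with $a\geq1$, $b\geq3$, unless $a=2$ and $b$ is even \cite{AB};
\item[(iii)] $(\P^1)^4$ in degree $(1,a_1,a_2,a_3)$ with all $a_i\geq3$ \cite{LP}.
\end{itemize}
\end{theorem}

The next lemma is well known (compare \cite{CGG,BBCC}).

\begin{lemma}
\label{lem:unbalanced}
If $s\geq N-n$, then $\eta=\max\{N-s,0\}\cdot\max\{c-s,0\}$. For such $s$, the variety $\sigma_s(X)$ is defective exactly in the range \eqref{eq:unbalanced}, where it has dimension $s(c+N-s)-1$.
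\end{lemma}
\begin{proof}
We may assume $s<N$. Projection from a general point of a variety lowers its dimension only if the variety is linear. So the projection from the points $y_j$, $j\neq i$, maps $Y$ dominantly to $\P^{N-s}$, and it is smooth at $y_i$. Hence no nonzero form through $y_1,\dots,y_s$ is singular at $y_i$. Thus \eqref{eq:double} says that $f$ kills all the $x_i$ and takes values in a space of dimension $N-s$. It remains to compare the resulting $\eta$ with $c(N-s)-sn$.
\end{proof}

\begin{lemma}
\label{lem:concave}
Let $F,B_1,\dots,B_j$ be subspaces of a vector space. Suppose that the dimensions of $\sum_{i\in P}B_i$ and $F+\sum_{i\in P}B_i$ depend only on $|P|$.
\begin{itemize}
\item[(i)] The dimension of $B_1+\cdots+B_i$ increases strictly with $i$ until it reaches its final value.
\item[(ii)] If $B_1,\dots,B_j$ are independent, then the image of $F$ modulo $B_1+\cdots+B_i$ has dimension at least $\min\{\dim F,\ j-i\}$.
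\end{itemize}
\end{lemma}
\begin{proof}
Both dimensions are concave functions of $|P|$, which gives (i). In (ii), the dimension of the image is a concave, non-increasing and non-negative function of $i$. Once it has dropped, it drops at every later step.
\end{proof}

\begin{lemma}
\label{lem:stationary}
Let $Y\subset\P^{N-1}$ be a Segre-Veronese variety of dimension $n$, with arbitrary positive degrees.
\begin{itemize}
\item[(i)] If $j<\frac{N}{n+1}-\frac n2+1$, then $j$ general double points impose independent conditions on $V$.
\item[(ii)] The space of forms singular at $j$ general points is zero or has dimension at most $N-j(n+1)+\binom n2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Delta_i$ be the number of new conditions imposed by the $i^{\rm th}$ double point. The Stationarity Lemma of \cite{TBC}, which goes back to \cite{Ad}, says that $0<\Delta_i\leq n$ implies $\Delta_{i+1}<\Delta_i$. If $j$ double points are dependent, then $\Delta_j\le n$, and so $N\leq(j-1)(n+1)+\binom{n+1}2$. This proves (i). If $\Delta_{j+1}>0$, then those of $\Delta_1,\dots,\Delta_j$ that differ from $n+1$ are distinct and at least $2$. This proves (ii).
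\end{proof}

Finally, we recall the {\it m\'ethode d'Horace diff\'erentielle} of \cite{AH} in the form that we need.

\begin{lemma}
\label{lem:horace}
Let $X$ be a multiprojective space, $M$ a very ample line bundle on $X$, and $X'\subset X$ the zero locus of a homogeneous coordinate $t$. The dimension of the space of sections of $M$ singular at $s'+\varepsilon+s''$ general points is at most the sum of the dimensions of the following spaces:
\begin{itemize}
\item the {\rm trace}: the sections of $M|_{X'}$ vanishing on $s'$ general double points and $\varepsilon$ general simple points of $X'$;
\item the {\rm residual}: the sections of $M(-X')$ vanishing on $s''$ general double points of $X$, on $\varepsilon$ general double points of $X'$ and on $s'$ general simple points of $X'$.
\end{itemize}
\end{lemma}
\begin{proof}
For $\lambda\neq0$ write a section as $f=f'+\lambda^{-3}tf''$, where $f'$ does not involve $t$. In an affine chart, put $s'$ points on $t=0$ and $\varepsilon$ points on $t=\lambda^2$, and keep the other $s''$ points general. At a point of the first kind, $f'$ is singular and $f''$ vanishes. At a point of the second kind, the conditions are the vanishing of $\lambda f$, of its derivatives in the directions of $X'$, and of $f-t\partial_tf=f'-\lambda\partial_tf''$. At a point of the third kind, $\lambda^3f'+tf''$ is singular. As $\lambda\to0$, these conditions tend to the trace conditions on $f'$ and the residual conditions on $f''$. The lemma follows by semicontinuity.
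\end{proof}

\section{Products with a large projective space}
\label{sec:large}

The purpose of this section is to prove Theorem~\ref{th:general}. Let $\tau$ be the largest number of general double points of $Y$ that impose independent conditions on $V$. Throughout the section we assume that
\begin{equation}
\label{eq:standing}
c\geq n\geq2,\qquad N\geq2n^2,\qquad \tau\geq\lceil N/2n\rceil,
\end{equation}
and that {\it $\sigma_s(X)$ is defective for some $s<N-n$}. Since $\lfloor N/2\rfloor$ is subabundant and smaller than $N-n$, we may take $s\geq\lfloor N/2\rfloor$. Put $r=N-s$ and $\kappa=\lceil r/n\rceil$. Then
\[
n<r\leq s+1,\qquad 2\leq\kappa\leq\lceil N/2n\rceil\leq\tau\leq s.
\]
Let $I\subset V$ be the $r$-dimensional space of forms through the general points $y_1,\dots,y_s$. Let $T_i$ be the tangent space to $Y$ at $y_i$, and let $d_i:I\to T_i^*$ be the differential. Since $\kappa\leq\tau$,
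\begin{equation}
\label{eq:kappa}
I\to\bigoplus_{i\in P}T_i^*\ \text{ is surjective if $|P|<\kappa$ and injective if $|P|=\kappa$.}
\end{equation}
In particular each $d_i$ is surjective. It follows that $s>c$, because otherwise the $x_i$ would be independent and $\delta$ would be zero.

\subsection{The subvariety attached to a defect}
The triples $(x,y,f)$ that satisfy \eqref{eq:double} form a vector bundle $\cJ$ of rank $\eta$ over an open subset of $(\C^c\times Y_{\rm reg})^s$. For a general point of $\cJ$, let $S_i\subset T_i$ be the annihilator of $d_if(\C^c)$, and put
\[
U=\{g\in I\mid d_ig\text{ vanishes on }S_i\text{ for all }i\},\qquad K_i=U\cap\ker d_i.
\]
Thus $f(\C^c)\subset U$ and $d_iU=d_if(\C^c)$. The symmetric group acts on the irreducible variety $\cJ$. Hence the dimension of any space built from these data is unchanged when the indices are permuted, and Lemma~\ref{lem:concave} applies to such spaces. Put
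\[
z=\dim S_i,\qquad \mu=n-z,\qquad u=\dim U,\qquad w=r-u,\qquad h=\dim V/U=s+w.
\]
We shrink $\cJ$ so that all dimensions and ranks considered below are constant. Then $U$ defines a morphism $\pi:\cJ\to\Gr(u,V)$. Let $W\subset\Hom(U,V/U)$ be the image of $d\pi$.

\begin{proposition}
\label{prop:structure}
We have $1\leq z\leq n-1$, the base scheme of $U$ on $Y$ is smooth of dimension $z$ at every $y_i$, and
\begin{equation}
\label{eq:excess}
\dim W>\mu h-zu.
\end{equation}
\end{proposition}

\begin{proof}
We write $\dot y_i\in T_i$ for the components of a tangent vector to $\cJ$. They can be prescribed arbitrarily. Let $\varphi\in W$ be the image of such a vector. Differentiating the equation $g(y_i)=0$, we get
\begin{equation}
\label{eq:value}
\varphi(g)(y_i)=-d_ig(\dot y_i)\qquad(g\in U).
\end{equation}
Let $E\subset W$ be the image of the vectors with all $\dot y_i=0$, and let $e=\dim E$.

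\vspace{2mm}\noindent
{\sc Step 1.} The fibres of $(y,\pi):\cJ\to Y^s\times\Gr(u,V)$ have dimension $sc+\eta-e$. On a fibre, $f$ lies in $\Hom(\C^c,U)$, and $x_i$ lies in the kernel of $d_if$, which has dimension $c-\mu$. Therefore
\begin{equation}
\label{eq:count}
\eta\leq cu-s\mu+e,\qquad \delta=\eta-cr+sn\leq sz-cw+e.
\end{equation}
It follows that $0<z\eta+\mu\delta\leq ne-c(\mu w-zu)$. Since $c\geq n$, we obtain
\begin{equation}
\label{eq:e}
e>\mu w-zu.
\end{equation}
By \eqref{eq:value}, the space $W/E$ maps onto $\bigoplus T_i/S_i$. Hence $\dim W\geq e+s\mu$, and \eqref{eq:excess} follows. If $z=0$, then $U=I$ and $e=w=0$, contrary to \eqref{eq:e}. So $z\geq1$.

\vspace{2mm}\noindent
{\sc Step 2.} We choose $\mu$ elements of $U$ with many singular points. The $x_i$ span $\C^c$, and $f(x_i)\in K_i$. Hence $K_i\neq0$. Since $U=K_1+f(\C^c)$, we also have $\sum K_i=U$. By Lemma~\ref{lem:concave}~(i),
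\begin{equation}
\label{eq:Kspan}
\text{any $\mu+1$ of the $K_i$ span $U$.}
\end{equation}
For $l>i\geq1$ put $\mu_i=\dim d_l(K_1\cap\cdots\cap K_i)$. This sequence is non-increasing. By \eqref{eq:kappa} it vanishes for $i\geq\kappa$, and $\sum_{i\geq1}\mu_i=\dim K_1=u-\mu$. In particular $\mu\geq\mu_1\geq1$.

For $1\le j\leq\mu_1$ let $P_j=\{i\geq1\mid\mu_i\geq j\}$, and choose $g_j$ general in $\bigcap_{i\in P_j}K_i$. For $l\notin P_1$, the vectors $d_lg_j$ form a basis of $d_lK_1$. By Lemma~\ref{lem:concave}~(i),
\[
d_l(K_1+\cdots+K_{\mu-\mu_1+1})=d_lU\qquad\text{for } l>\mu-\mu_1+1,
\]
and the dimensions of the partial sums do not depend on $l$. So we can complete the basis with elements $g_j$, $\mu_1<j\leq\mu$, each general in some $K_i$ with $2\leq i\leq\mu-\mu_1+1$. For these we put $P_j=\{i\}$. Let $q=\max\{|P_1|,\mu-\mu_1+1\}$. We have arranged the following:
\begin{itemize}
\item $g_j$ is singular at $y_i$ for $i\in P_j$, where $P_j\subset\{1,\dots,q\}$ and $|P_j|<\kappa$;
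\item $1\in P_j$ if and only if $j\leq\mu_1$, and $\sum_j|P_j|=u-\mu_1$;
\item $d_lg_1,\dots,d_lg_\mu$ is a basis of $d_lU$ for every $l>q$.
\end{itemize}
Since $u-\mu\geq\mu_1+|P_1|-1$ and $\mu\leq n-1\le N/2n-1$, we also have
\begin{equation}
\label{eq:q}
q\leq u-2\mu_1+1,\qquad q\leq\lceil N/2n\rceil-1.
\end{equation}

\vspace{2mm}\noindent
{\sc Step 3.} By the definition of $U$, the images of the $S_i$ span $(I/U)^*$. Any $\kappa-1$ of them span a space of dimension $z(\kappa-1)$, by \eqref{eq:kappa}. So $w\geq z(\kappa-1)$, and Lemma~\ref{lem:concave}~(i) shows that
\begin{equation}
\label{eq:Sspan}
\text{any $w_0=w-(z-1)(\kappa-1)$ of the $S_i$ span $(I/U)^*$.}
\end{equation}
Put $t=s-q-w_0$. By \eqref{eq:q},
\begin{equation}
\label{eq:t}
t\geq s-r+2\mu_1-1+(z-1)(\kappa-1)\geq0.
\end{equation}
Let $Q$ be the set of the last $t$ indices. Let $E_Q\supset E$ be the image under $d\pi$ of the vectors with $\dot y_i\in S_i$ for $i\in Q$ and $\dot y_i=0$ for $i\notin Q$.

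By \eqref{eq:value}, every $\varphi\in E_Q$ takes values in $I/U$. If $i\notin Q$ and $g\in K_i$, then $g$ deforms inside the vector bundle $K_i$ while $y_i$ stays fixed to first order. Hence $d_i\varphi(g)$ vanishes on $S_i$. Suppose that $\varphi(g_j)=0$ for all $j$. For $q<l\leq q+w_0$ we have $U=K_l+\langle g_1,\dots,g_\mu\rangle$, so $S_l$ annihilates $\varphi(U)$. Then $\varphi=0$ by \eqref{eq:Sspan}. Thus $\varphi$ is determined by the $\varphi(g_j)$, and
\begin{equation}
\label{eq:EQ}
e\leq\dim E_Q\leq\sum_{j=1}^\mu(w-z|P_j|)=\mu w-zu+z\mu_1.
\end{equation}

We claim that $t\geq z\mu_1$. Since $c-\mu\geq z$, \eqref{eq:count} and \eqref{eq:EQ} give $0<\delta\leq z(s-r+\mu_1)$. So $s-r+\mu_1\geq1$, and the claim follows from \eqref{eq:t} if $\kappa>\mu_1$. If $\kappa\leq\mu_1$, then $r\leq n\mu_1$, and
\[
t\geq s-r=N-2r\geq2n(n-\mu_1)\geq2nz\geq z\mu_1.
\]

\vspace{2mm}\noindent
{\sc Step 4.} Let $S_i'$ be the image of $\ker d\pi$ in $T_i$. By \eqref{eq:value}, $S_i'\subset S_i$. Suppose that the inclusion is strict, for one $i$ and hence for all. For each $i\in Q$ choose a tangent vector with $\dot y_i\in S_i\setminus S_i'$ and $\dot y_l=0$ for $l\neq i$. The images of these vectors in $E_Q$ are independent modulo $E$, because a relation would give a vector in $\ker d\pi$ with some $\dot y_i\notin S_i'$. Then \eqref{eq:EQ} gives $e\leq\dim E_Q-t\leq\mu w-zu$, contrary to \eqref{eq:e}.

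Hence $S_i'=S_i$. The fibre of $\pi$ is smooth, and $y_i$ maps it into the base locus of $U$ with differential of rank $z$. So the base scheme has dimension at least $z$ at $y_i$. Its Zariski tangent space there is $S_i$, and therefore it is smooth at $y_i$.
\end{proof}

We keep the notation of this proof. Let $Z_i$ be the component of the base locus through $y_i$, and let $Z=\bigcup Z_i$. By symmetry, the $Z_i$ are either all equal or pairwise distinct. A form vanishing on $Z$ belongs to $U$. So $Z$ spans a $\P^{h-1}$ whose space of linear forms is $V/U$. We write $jy$ for the subscheme {\it of $Z$} defined by the $j^{\rm th}$ power of the ideal of a point $y$.

Proposition~\ref{prop:structure} holds on an open subset of $\cJ$. Near $y_i$, the base schemes are therefore cut out by $\mu$ forms with independent differentials, and they form a smooth family. Consequently, for each $\varphi\in W$ there is a section $\nu$ of the normal bundle of $Z$, defined near the points $y_i$ and linear in $\varphi$, such that
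\begin{equation}
\label{eq:normal}
\varphi(g)|_Z=-dg(\nu)\qquad(g\in U).
\end{equation}

\begin{example}
Let $Y$ be $\P^2$ embedded by cubics, let $c=2$ and let $s=5$. This case is defective \cite{DF}, and \eqref{eq:standing} holds. Here $Z$ is the conic through the five points, embedded as a rational normal sextic. We have $z=\mu=1$, $u=3$ and $h=7$, and \eqref{eq:excess} reads $5>4$.
\end{example}

\subsection{Case 1: $z\geq2$}
The bound \eqref{eq:EQ} misses a contradiction by $z\mu_1$. We recover this amount from the higher jets at a single point.

\begin{lemma}
\label{lem:higher}
Suppose that $Y$ satisfies condition {\rm(i)} of Theorem~\ref{th:general} and that $z\geq2$. Then $\tau-q<\max\{2z,7\}$.
\end{lemma}
\begin{proof}
Assume the contrary. Let $b=3$ if $z=2$, and let $b=2$ if $z\geq3$. The length $\ell$ of $by_1$ is $6$ in the first case and $z+1$ in the second.

The scheme $2y_1+\cdots+2y_\tau$ imposes independent conditions on $V$, and so does $(b+1)y_1$ by (i). Let $\rho$ be the number of conditions that $(b+1)y_1$ imposes on the forms through $2y_1+\cdots+2y_q$. We apply Lemma~\ref{lem:concave}~(ii) to the spans of these schemes in $V^*$, modulo the span of $2y_1$. If $z=2$, we get $\rho=7$, so that $4y_1+2y_2+\cdots+2y_q$ imposes independent conditions. If $z\geq3$, we get $\rho\geq\min\{\binom{z+1}2,\tau-q\}\geq2z$. In both cases $\rho\geq\ell+z-1$, and $by_1+2y_2+\cdots+2y_q$ imposes independent conditions.

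Let $W_0\subset W$ be the subspace where $\nu$ vanishes on $by_1+y_2+\cdots+y_q$. Its codimension is at most $\mu(\ell+q-1)$. An element $\varphi\in W_0$ is determined by the $\varphi(g_j)$. Indeed, if they all vanish, then $\nu=0$ near $y_l$ for every $l>q$. So $\varphi(U)$ lies in $I/U$ and is annihilated by these $S_l$, and $\varphi=0$ by \eqref{eq:Sspan}.

By \eqref{eq:normal}, the form $\varphi(g_j)$ vanishes on $by_1+y_2+\cdots+y_q$, and to one order more at $y_i$ for each $i\in P_j$. For $j>\mu_1$, these are $\ell+q-1+z|P_j|$ independent conditions on $V/U$. For $j\leq\mu_1$, their rank is at least
\[
q+z|P_j|+\rho\geq\ell+q-1+z|P_j|+z.
\]
Summing over $j$, we obtain $\dim W\leq\mu h-z(u-\mu_1)-z\mu_1=\mu h-zu$. This contradicts \eqref{eq:excess}.
\end{proof}

\subsection{Case 2: $z=1$}

\begin{lemma}
\label{lem:curve}
Suppose that $z=1$.
\begin{itemize}
\item[(a)] If $Z$ is irreducible, then it is a rational normal curve.
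\item[(b)] If $Y$ satisfies condition {\rm(i)} of Theorem~\ref{th:general} and $\tau\geq\kappa+2$, then $Z$ is irreducible.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Z^\circ\subset Z$ be the open set where the base scheme of $U$ is smooth. For $y\in Z^\circ$, let $K_y\subset U$ be the space of forms singular at $y$; it has dimension $u-\mu$. By \eqref{eq:kappa} and semicontinuity, the spaces $K_y$ at general points of $Z_{i_1},\dots,Z_{i_\kappa}$ have zero intersection when the indices are distinct.

By \eqref{eq:normal}, $\varphi(K_y)$ vanishes at $y$ for every $\varphi\in W$. This holds near the $y_i$, and hence on all of $Z^\circ$. So $W$ is annihilated by the space
\[
R=\sum_{y\in Z^\circ}K_y\otimes y\ \subset\ U\otimes(V/U)^*.
\]
Suppose that we can find $h$ points of $Z^\circ$ spanning a hyperplane $\Pi\subset\P^{h-1}$ such that
\begin{itemize}
\item[($\alpha$)] the spaces $K_y$ at the points occurring in their unique linear relation have zero intersection;
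\item[($\beta$)] $Z_l\not\subset\Pi$ for at least $\mu+1$ indices $l$.
\end{itemize}
By ($\alpha$), the spaces $K_y\otimes y$ at these $h$ points are independent, and they lie in $U\otimes\Pi$. By ($\beta$), \eqref{eq:Kspan} and continuity, $R$ maps onto the quotient by $U\otimes\Pi$, which is isomorphic to $U$. Thus $\dim R\geq(u-\mu)h+u$ and $\dim W\leq\mu h-u$, contrary to \eqref{eq:excess}. Hence no such points exist.

Let $\Pi_0$ be a general hyperplane. It meets $Z$ transversally, in points of $Z^\circ$. Any linearly independent tuple of points of $Z\cap\Pi_0$ is general in the corresponding product of components. Indeed, the pairs formed by an independent tuple and a hyperplane through it make up an irreducible variety of dimension $h-1$.

\vspace{2mm}\noindent
(a) If $Z$ is not a rational normal curve, then $\deg Z\geq h$. By the general position theorem, any $h$ points of $Z\cap\Pi_0$ span $\Pi_0$, and all of them occur in their relation. They satisfy ($\alpha$) and ($\beta$), which is impossible.

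\vspace{2mm}\noindent
(b) Suppose that the $Z_i$ are distinct. By (i) and Lemma~\ref{lem:concave}~(ii), applied as in the previous lemma,
\begin{equation}
\label{eq:four}
4y_1+2y_2+\cdots+2y_\kappa\ \text{ imposes independent conditions.}
\end{equation}
In particular $\deg Z_i\geq3$. No $Z_i$ lies in the span of $y_1,\dots,y_s$, because $S_i$ is nonzero in $(I/U)^*$. So the incidence variety above, taken over $\prod Z_i$, is generically finite over the space of hyperplanes and dominates it. Hence $\Pi_0$ contains a general tuple $(y_1',\dots,y_s')\in\prod Z_i$. Note that $w\leq s$. For each $i\le w$, add a second point of $Z_i\cap\Pi_0$. We now have $h$ points in a hyperplane. Let $\{p_0,\dots,p_j\}$ be a minimal dependent subset; then $j\geq2$.

We claim that this subset meets more than $\kappa$ components. Assume that it does not. If two of its points lie on one component, number them $p_1,p_2$. The relation $p_0=\sum_{i\geq1}\lambda_ip_i$, in which all $\lambda_i\neq0$, persists when $\Pi_0$ moves. We may move $p_1$, or $p_2$, and keep the rest of $p_1,\dots,p_j$ fixed. Differentiating the relation shows that the tangent lines at $p_1$ and $p_2$ lie in the span of $p_1,\dots,p_j$ and the tangent line at $p_0$. So the scheme $2p_1+2p_2+p_3+\cdots+p_j$, of length $j+2$, imposes at most $j+1$ conditions. But $(p_1,\dots,p_j)$ is general, and this scheme specializes to a subscheme of \eqref{eq:four}, up to a permutation of the indices. This contradiction proves the claim.

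Thus $\{p_0,\dots,p_j\}$ contains $\kappa$ independent, hence general, points on distinct components. Extend $p_1,\dots,p_j$ to $h-1$ independent points of $Z^\circ$ whose span $\Pi$ contains all the $y_i'$. Together with $p_0$ they satisfy ($\alpha$). By \eqref{eq:Sspan} and semicontinuity, the $y_i'$ and the tangent lines at any $w$ of them span $\P^{h-1}$. So at least $s-w+1\geq u\geq\mu+1$ components are not contained in $\Pi$. This is ($\beta$), and we have a contradiction.
\end{proof}

\begin{lemma}
\label{lem:rnc}
If $n\geq3$ and $Y$ satisfies condition {\rm(i)} of Theorem~\ref{th:general}, then $Z$ is not a rational normal curve.
\end{lemma}
\begin{proof}
Otherwise $Z$ has degree $h-1$. Since $Z$ determines $U$, it moves in a family of dimension $\dim W$ that covers $Y$. On a desingularization $\widetilde Y$, the general member of this family is a free smooth rational curve. Hence
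\[
\dim W\leq-K_{\widetilde Y}\cdot Z+n-3.
\]
Let $L$ be the hyperplane class. The bundle of $3$-jets of $L$ has first Chern class $\binom{n+3}3\bigl(L+\frac3{n+1}K_{\widetilde Y}\bigr)$. By (i), it is generated by global sections at a general point of $Z$, so it has non-negative degree on $Z$. Therefore $(n+1)(h-1)\geq3(\dim W-n+3)$. By \eqref{eq:excess}, $\dim W\geq(n-1)h-u+1$. Since $h-1\geq s\geq r-1$, we obtain
\[
3u\geq(2n-4)(h-1)+9\geq(2n-4)(r-1)+9.
\]
For $n\geq4$ this contradicts $u\leq r$. For $n=3$ we have $w\geq\kappa-1\geq r/3-1$, so $3u\leq2r+3$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
By Lemma~\ref{lem:unbalanced}, it suffices to exclude a defect with $s<N-n$. Condition (ii) and $\tau(n+1)\leq N$ give $N\geq2n(n+1)$, so \eqref{eq:standing} holds. By \eqref{eq:q}, $\tau-q\geq\max\{2n-2,7\}$. Hence $z=1$ by Lemma~\ref{lem:higher}. Now Lemma~\ref{lem:curve} contradicts Lemma~\ref{lem:rnc}.
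\end{proof}

If $Y$ is not defective, then $\tau=\lfloor N/(n+1)\rfloor$, and so
\begin{equation}
\label{eq:gap}
\tau-\left\lceil\frac N{2n}\right\rceil>\frac{N(n-1)}{2n(n+1)}-2.
\end{equation}
This gives condition (ii) when $N\geq\max\{4n(n+1),94\}$, as stated in Section~\ref{sec:intro}.

\section{Classification of the defective cases}
\label{sec:classification}

This section is devoted to the proof of Theorem~\ref{th:main}. Let $Y=X_{\mathbf n,\mathbf a}$ with $k\geq2$ and all $a_i\geq3$. Then $Y$ satisfies condition (i) of Theorem~\ref{th:general}, and it is not defective by Theorem~\ref{th:known}~(i). We will use that $\binom{x+3}3$ is log-concave for $x\geq0$, and that $\binom{x+3}3\binom{x'+3}3\geq\binom{x+x'+3}3$. In particular $N\geq4\binom{n+2}3$.

\subsection{Case 1: $m\geq n-1$}
The bound on $N$ and \eqref{eq:gap} show that \eqref{eq:standing} holds.

Let $n\geq4$. Then $N\geq4n(n+1)$. Either $N\geq100$, or $(n,N)=(4,80)$, in which case $\tau=16=\lceil N/2n\rceil+6$. So Theorem~\ref{th:general} applies. For $n\leq3$ we assume that there is a defect with $s<N-n$, and we use the notation of Section~\ref{sec:large}.

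Let $n=2$, so that $Y=\P^1\times\P^1$ and $z=1$. The curve $Z$ has at most $a_1+a_2<s$ components, so it is irreducible. By Lemma~\ref{lem:curve}~(a), it is smooth and rational. Its bidegree is therefore $(1,b)$ or $(b,1)$ with $b\leq\max\{a_1,a_2\}$. Such a curve passes through at most $2b+1<\lfloor N/2\rfloor$ general points, a contradiction.

Let $n=3$. Then $N\geq40$, and $\tau\geq\kappa+2$ by \eqref{eq:gap}. By Lemmas~\ref{lem:curve} and \ref{lem:rnc}, $z=2$. Since $q\leq u-1$ by \eqref{eq:q}, Lemma~\ref{lem:higher} gives a contradiction as soon as
\begin{equation}
\label{eq:u}
u\leq\lfloor N/4\rfloor-6.
\end{equation}
Let $(\alpha_i)$ be the multidegree of the divisor $Z$, and let $\beta_i=a_i-\alpha_i\ge0$. Let $A_i$, $B_i$ and $N_i$ be the dimensions of the spaces of forms of degrees $\alpha_i$, $\beta_i$ and $a_i$ on $\P^{n_i}$. Then $u=\prod B_i$. Since $Z$ passes through $s$ general points, $\prod A_i>N/2$. Put $\theta_i=1-A_i/N_i$. The inequality of arithmetic and geometric means gives $\sum\theta_i<k(1-2^{-1/k})$.

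If $n_i=1$, then $B_i/N_i\leq\theta_i+\frac14$. If $n_i=2$, then $N_i=A_i+B_i-1+\alpha_i\beta_i$, and $2A_i>N_i$ forces $\alpha_i\geq2$ and $\alpha_i>\beta_i$. Hence $B_i-1=\beta_i(\beta_i+3)/2\leq\alpha_i\beta_i$, and $B_i/N_i\leq\frac12(\theta_i+\frac15)$. Applying the inequality of means again, we find
\[
\frac uN<\frac12\left(\frac{0.586+0.45}2\right)^2\quad\text{if }k=2,\qquad
\frac uN<\left(\frac{0.62+0.75}3\right)^3\quad\text{if }k=3.
\]
In both cases $u<0.135N$. This gives \eqref{eq:u} for $N=50$ and for $N\geq60$. The only other value is $N=40$. There $A_1A_2>20$ forces $\beta_1+\beta_2\leq1$, so $u\leq3$ and \eqref{eq:u} holds as well.

\subsection{Case 2: $m\leq n-2$}
Now $2\leq c\leq n-1$, and we must show that $X$ is not defective. The proof is by induction on $n$; Case 1 covers $n=2$ completely. Let $n_1$ be the largest of the $n_i$. Theorem~\ref{th:known}~(iii) settles $Y=(\P^1)^3$. Two possibilities remain:
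\[
\text{(A)}\ \ \mathbf n=(n-1,1)\text{ and }n\geq3;\qquad\qquad
\text{(B)}\ \ n_1\leq n-2\text{ and }n\geq4.
\]
Let $L=\cO(\mathbf a)$, and let $H\subset Y$ be the pull-back of a hyperplane of $\P^{n_1}$. Put
\[
N_T=h^0(H,L),\quad N_R=h^0(Y,L-H),\quad N_T'=h^0(H,L-H),\quad N_R'=h^0(Y,L-2H).
\]
Then $N=N_T+N_R$ and $N_R=N_T'+N_R'$. Since $a_1\geq3$,
\begin{equation}
\label{eq:ratios}
\frac N{N_T}\geq\frac{n_1+3}{n_1},\qquad\frac{N_T'}{N_T}\geq\frac3{n_1+2}.
\end{equation}
Moreover,
\begin{equation}
\label{eq:NT}
N_T\geq4\binom{n+1}3\ \text{ in case (A)},\qquad
N_T\geq10\binom n3\geq4\binom{n+1}3\ \text{ in case (B)}.
\end{equation}
To see the second bound for $n_1\geq3$, note that $N_T\geq\binom{n_1+2}3\binom{n-n_1+3}3$. This product is log-concave in $n_1$, and it equals $10\binom n3$ for $n_1=3$ and for $n_1=n-2$. For $n_1\leq2$ we have $N_T\geq4\cdot10^{(n-2)/2}\geq10\binom n3$.

Let $D=n+c$. It suffices to consider $s\in\{\lfloor cN/D\rfloor,\lceil cN/D\rceil\}$. Define $s'$, $\varepsilon$, $v$ and $s''$ by
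\[
cN_T=s'(D-1)+\varepsilon,\quad0\leq\varepsilon\leq D-2,\qquad v=s-s',\qquad s''=v-\varepsilon.
\]
The next three lemmas contain the numerical facts needed for the induction.

\begin{lemma}
\label{lem:a}
We have $v+n\lceil v/c\rceil\leq N_R$.
\end{lemma}
\begin{proof}
We have $c(v+n\lceil v/c\rceil)\leq vD+n(c-1)$ and $vD\leq cN_R-s'+\varepsilon+D-1$. So it suffices to show that
\begin{equation}
\label{eq:s'}
s'\geq\varepsilon+D-1+n(c-1).
\end{equation}
The right side is at most $c(n+2)+n-3$. Hence \eqref{eq:s'} holds if
\[
N_T\geq(n+c-1)\left(n+2+\frac{n-3}c\right).
\]
This expression is convex in $c$. Its values at $c=2$ and $c=n-1$ are at most $2n^2+4n-10$, which is at most $4\binom{n+1}3$ for $n\geq4$. For $n=3$ it equals $20$, and the only smaller value of $N_T$ is $16$. In that case $s'=8$ and $\varepsilon=0$, so \eqref{eq:s'} holds.
\end{proof}

\begin{lemma}
\label{lem:b}
We have $s''>0$. No nonzero section of $L-2H$ vanishes at $s''$ general points and is singular at $\lfloor s''/c\rfloor$ of them.
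\end{lemma}
\begin{proof}
Let $\gamma=0$ if the embedding of $Y$ by $L-2H$ is not defective, and let $\gamma=\binom n2$ otherwise. By Lemma~\ref{lem:stationary}~(ii), it suffices to show that $s''+n\lfloor s''/c\rfloor\geq N_R'+\gamma$. We have
\[
c(s''+n\lfloor s''/c\rfloor)\geq s''D-n(c-1),\qquad s''D\geq cN_R-s'-(\varepsilon+1)(D-1),
\]
and $s'/c\leq N_T/(n+1)$. So it is enough to prove that
\begin{equation}
\label{eq:psi}
N_T'-\frac{N_T}{n+1}\geq\Psi+\gamma,\qquad\text{where }\Psi=\frac{(\varepsilon+1)(D-1)+n(c-1)}c.
\end{equation}
Since $\varepsilon+1\leq D-1$, we have $\Psi\leq(n^2-3n+1)/c+c+3n-2$. This bound is convex in $c$. Evaluating it at $c=2$ and $c=n-1$ gives $\Psi\leq\binom{n+2}2$. Hence $\Psi+\gamma\leq n^2+n+1$.

In case (B), \eqref{eq:ratios} and \eqref{eq:NT} show that the left side of \eqref{eq:psi} is at least
\[
\left(\frac3n-\frac1{n+1}\right)N_T\geq\frac{5(n-1)(n-2)(2n+3)}{3(n+1)}\geq n^2+n+1.
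\]
In case (A) it is at least $\frac23N_T'$. If $a_1,a_2\geq4$, then $\frac23N_T'\geq\frac59(n^3-n)\geq n^2+n+1$. Otherwise $\gamma=0$ by Theorem~\ref{th:known}~(ii), and $\frac23N_T'\geq\frac43n(n-1)$. For $n\geq4$ this is at least $\binom{n+2}2$. For $n=3$ we have $c=2$ and $\varepsilon\in\{0,2\}$, so $\Psi<8=\frac43n(n-1)$.
\end{proof}

\begin{lemma}
\label{lem:c}
Let $j\leq\lceil n/2\rceil$ and $i+j\leq\lceil v/c\rceil$. Then $i$ general double points of $Y$ and $j$ general double points of $H$ impose independent conditions on $L-H$.
\end{lemma}
\begin{proof}
Put $\iota=\max\{0,\lceil n/2\rceil-n_1\}$. Let $\tau_R$ be the largest number of general double points that impose independent conditions on $L-H$. We first show that the lemma follows from
\begin{equation}
\label{eq:tauR}
\tau_R\geq\lceil v/c\rceil+n\iota.
\end{equation}
Up to an automorphism, $n_1$ general points of $H$ are general points of $Y$. This settles the case $j\leq n_1$. If $j>n_1$, we are in case (B), where $N_T'>n^2$ by the previous proof. So the $j$ double points of $H$ are independent, by Lemma~\ref{lem:stationary}~(i) applied to $H$. Work modulo the span of $n_1$ of them. The others span a space $F$ of dimension at most $n\iota$, and the spans of $\tau_R-n_1$ general double points of $Y$ are independent. Since $\tau_R-n_1-i\geq n\iota$, Lemma~\ref{lem:concave}~(ii) gives the assertion.

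We now prove \eqref{eq:tauR}. In case (A) we have $\iota=0$. If moreover $a_2=3$, then \eqref{eq:tauR} follows from Theorem~\ref{th:known}~(ii) and Lemma~\ref{lem:a}. In the remaining cases, note that $N/D-N_T/(D-1)$ does not increase with the integer $D\geq n+2$, by \eqref{eq:ratios}. Hence
\[
\frac vc<\frac ND-\frac{N_T}{D-1}+\frac2c\leq\frac{N_R}{n+1}-\frac N{(n+1)(n+2)}+1.
\]
By Lemma~\ref{lem:stationary}~(i), it suffices to show that
\begin{equation}
\label{eq:N}
N\geq(n+1)(n+2)\left(1+\frac n2+n\iota\right).
\end{equation}
In case (A) with $a_2\geq4$, this follows from $N\geq5\binom{n+2}3$. In case (B) with $\iota=0$, it follows from $N\geq\frac53(n^3-n)$, which is a consequence of \eqref{eq:ratios} and \eqref{eq:NT}. If $n_1=1$, then $N\geq4^n$. The right side of \eqref{eq:N} is then $210$ for $n=4$, and at most $(n+1)(n+2)(1+n^2/2)\leq4^n$ for $n\geq5$.

There remains the case $2\leq n_1<n/2$. Here $n\geq5$ and $\iota\leq(n-3)/2$. Divide the factors into three nonempty groups, each of total dimension at most $n/2$: a maximal initial segment with this property, the next factor, and the rest. By log-concavity, the resulting lower bound for $N$ is smallest for the dimensions $n/2$, $n/2-1$ and $1$. Thus
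\[
N\geq\frac{n(n+2)^2(n+4)^2(n+6)}{576}.
\]
So \eqref{eq:N} follows from $n^2(n^3+16n^2-196n+512)+192(n-3)\geq0$. This holds because the cubic in parentheses equals $57$ at $n=5$ and increases from there.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
We apply Lemma~\ref{lem:horace} with $X'=\P^m\times H$. The variety $H$ has dimension $n-1$ and at least two factors, all of degree at least three. Since $N_T\geq2n$, the range \eqref{eq:unbalanced} for $X'$ is empty. By induction $X'$ is not defective. So the trace is zero, by the choice of $s'$ and $\varepsilon$.

In the residual, consider first the $v=s''+\varepsilon$ double points. We specialize their coordinates in $\P^m$ to the $c$ coordinate points, as in the splitting technique of \cite{AOP,AB}. We distribute them cyclically. Each coordinate point then receives at most $\lceil v/c\rceil$ double points. At least $\lfloor s''/c\rfloor$ of these are double points of $X$, and at most $\lceil\varepsilon/c\rceil\leq\lceil n/2\rceil$ are double points of $X'$.

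By \eqref{eq:double}, the conditions split over $c$ copies of $H^0(Y,L-H)$. In each copy, the points assigned to it are double and the others are simple. By Lemma~\ref{lem:a} there are at most $N_R$ conditions in each copy. The double points are independent by Lemma~\ref{lem:c}, and the general simple points of $Y$ add independent conditions. By Lemma~\ref{lem:b}, the sections that remain restrict injectively to $H$. So the general simple points of $H$ add independent conditions as well.

Thus the $v$ double points leave a space of dimension $cN_R-s''D-\varepsilon(D-1)$, which restricts injectively to $X'$. After imposing $s'$ general points of $X'$, we see that the residual has dimension at most
\[
\max\{0,\ cN_R-s''D-\varepsilon(D-1)-s'\}=\max\{0,\ cN-sD\}.
\]
By Lemma~\ref{lem:horace}, $\sigma_s(X)$ has the expected dimension.
\end{proof}

\begin{corollary}
Let $X$ be as in Theorem~\ref{th:main}.
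\begin{itemize}
\item[(i)] The least number of decomposable tensors whose span contains $m+1$ general elements of $\bigotimes_iS^{a_i}\C^{n_i+1}$ is
\[
\max\left\{\left\lceil\frac{(m+1)N}{m+n+1}\right\rceil,\ \min\{m+1,N\}\right\}.
\]
\item[(ii)] If $s+1$ is subabundant and $s<N-n$, then a general point of $\sigma_s(X)$ lies in the span of a unique set of $s$ points of $X$.
\end{itemize}
\end{corollary}
\begin{proof}
The number in (i) is the least $s$ for which $\sigma_s(X)$ fills the ambient space, and Theorem~\ref{th:main} determines it. By \cite[Theorem 1.5]{MM}, the uniqueness in (ii) holds if the Gauss map of $X$ is non-degenerate and $\sigma_{s+1}(X)$ has dimension $(s+1)(\dim X+1)-1$. The first condition holds because $X$ is smooth and not linear. The second holds by Theorem~\ref{th:main}.
\end{proof}

\section{Open problems}
\label{sec:open}

Our results do not classify all defective Segre-Veronese varieties. If $Y$ has a factor of degree one or two, it is covered by lines or conics, and condition (i) of Theorem~\ref{th:general} fails. With two or more linear factors there are infinite families of defective cases that are not unbalanced \cite{AB2}. With one linear factor, the natural next step is the following.

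\begin{question}
Does Theorem~\ref{th:main} remain true for $k\geq2$ and $a_1,\dots,a_k\geq2$?
\end{question}

Proposition~\ref{prop:structure} does not use condition (i). Whenever \eqref{eq:standing} holds, it reduces this question to the study of the families of subvarieties that satisfy \eqref{eq:excess}.

\end{document}
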